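\documentclass[11pt]{amsart}

\usepackage[a4paper,hmargin=3.2cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\cB}{\overline{\mathbb{B}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\bf\LARGE An elementary construction of wild\\[4pt] holomorphic foliations of the ball}
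\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
Alarc\'on showed that for disjoint countable sets $A,C\subset\CC^q$ there is a holomorphic submersion of the unit ball of $\CC^n$ $(n>q)$ onto $\CC^q$ whose fibres over $C$ are complete, while those over $A$ have no complete component. We give a short, self-contained proof. It replaces the h-principle for holomorphic submersions by one explicit family of automorphisms of $\CC^n$, and uses neither polynomial convexity nor any approximation theorem. It also gives more: $C$ may be the whole complement of $A$.

\smallskip
\noindent{\bf Keywords}\hspace*{0.1cm}
complete complex submanifold, holomorphic foliation, holomorphic submersion, overshear, labyrinth.

\smallskip
\noindent{\bf Mathematics Subject Classification (2020)}\hspace*{0.1cm}
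32H02, 32M17, 53C12
}
\end{quote}

\section*{Introduction}

\noindent
In 1977 Yang \cite{Yang} asked whether a bounded complex submanifold of $\CC^n$ can be complete. Globevnik \cite{Globevnik} answered the question for hypersurfaces in every dimension, by finding a holomorphic function with complete level sets on the unit ball $\B_n\subset\CC^n$, $n\ge2$. Nonsingular foliations of $\B_n$ with complete closed leaves of any codimension were then obtained by Alarc\'on \cite{AlarconJDG}, and foliations by complete discs by Alarc\'on and Forstneri\v c \cite{AFdiscs}. See \cite{AFStein} for extensions to Stein manifolds and \cite{Survey} for the history of the subject.

Completeness is far from being a stable property of a leaf. In \cite{Wild}, Alarc\'on constructed holomorphic foliations of $\B_n$ in which the complete leaves and the incomplete ones are both dense. His proof rests on Forstneri\v c's h-principle for holomorphic submersions of Stein manifolds, with approximation on holomorphically convex sets and interpolation along subvarieties \cite[Theorem 2.5]{Forstneric}.

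We show that such foliations can be built with elementary tools, and that the simpler construction determines the behaviour of every leaf. For hypersurfaces the result reads as follows.

\begin{theoremA}\label{th:A}
Given $n\ge 2$ and a countable set $A\subset\CC$, there is a surjective holomorphic function $f\colon\B_n\to\CC$ without critical points such that a component of a level set $f^{-1}(c)$ is incomplete if and only if $c\in A$.
\end{theoremA}

When $A$ is dense, both kinds of leaves are dense in $\B_n$. The statement for arbitrary codimension is given in the next section.

\section{Main results and outline of the proof}\label{sec:results}

\noindent
Throughout, $n$ and $q$ are integers with $1\le q<n$, and $\pi\colon\CC^n\to\CC^q$ is the projection onto the first $q$ coordinates. Countable sets may be finite or empty.

\begin{theorem}\label{th:main}
For every countable set $A\subset\CC^q$ there is an injective holomorphic map $\Phi\colon\B_n\to\CC^n$ such that the holomorphic submersion $f=\pi\circ\Phi\colon\B_n\to\CC^q$ is surjective and
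\begin{itemize}
\item[\rm (i)] for each $a\in A$, every component of $f^{-1}(a)$ is incomplete;
\item[\rm (ii)] for each $c\in\CC^q\setminus A$, the fibre $f^{-1}(c)$ is complete.
\end{itemize}
\end{theorem}

This contains both main results of \cite{Wild}. Theorem 1.1 of that paper gives (ii) for $c$ in a prescribed countable set $C$ disjoint from $A$, and Theorem 1.3 there gives it for all $c\notin A$ under a discreteness hypothesis on $A$. In particular, we recover \cite[Theorem A and Corollary 1.2]{Wild}.

\begin{corollary}
The ball $\B_n$ has a nonsingular holomorphic foliation by connected closed submanifolds of codimension $q$ in which the complete leaves have dense union, and so do the incomplete ones.
\end{corollary}

\begin{proof}
Take $A$ dense in Theorem \ref{th:main}. Its complement is dense as well, and preimages of dense sets under the open map $f$ are dense.
\end{proof}

Let us describe the proof and compare it with the original one. A fibre is complete if it avoids a suitable sequence of labyrinths. We therefore arrange that, on each labyrinth, $f$ is either very large or very close to a finite part of $A$. This idea is Alarc\'on's \cite{AlarconJDG,Wild}. We obtain $\Phi$ as a limit of automorphisms of $\CC^n$, following Alarc\'on, Globevnik, and L\'opez \cite{AGL} and Alarc\'on and Forstneri\v c \cite{AFdiscs}.

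The difference lies in the treatment of the incomplete leaves. In \cite{Wild}, whole fibres are kept exactly fixed while the submersion is modified, and this calls for the interpolation theorem of \cite{Forstneric}. But a leaf is incomplete as soon as it contains one divergent path of finite length, and this path may move during the construction provided that its length stays bounded. So at each stage we only have to keep finitely many real arcs almost fixed. If the labyrinth lies close enough to the sphere, the real hyperplane containing any one of its pieces meets these arcs at most once. Two explicit overshears then squeeze the piece towards the crossing point while hardly moving the arcs (Claim \ref{cl:squeeze}). The same claim yields surjectivity.

In this way the h-principle, the construction of coframes, Kallin's lemma, and the Oka--Weil theorem all drop out, and no result of Anders\'en--Lempert theory takes their place. From complex analysis we use only Cauchy's theorem and estimates, the maximum principle, and the theorems of Hurwitz and Rouch\'e. Section \ref{sec:prelim} contains two known lemmas, with full proofs, and Section \ref{sec:proof} contains the proof of Theorem \ref{th:main}.

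\begin{remark}
Two variants are indicated in \cite[Remarks 1.5 and 1.6]{Wild}: approximation of an arbitrary entire submersion on a polynomially convex set, and bounded pseudoconvex Runge domains in place of the ball. We do not treat them here.
\end{remark}

\section{Notation and preliminaries}\label{sec:prelim}

\noindent
We write $\B=\B_n$, $e=(0,\ldots,0,1)\in\CC^n$, and $z\cdot u=\Re\sum_i z_i\overline u_i$. A \emph{hyperplane} always means a real affine hyperplane of $\CC^n$, and $\Aut(\CC^n)$ is the group of holomorphic automorphisms. A path $\gamma\colon[0,\tau)\to\B$ is \emph{divergent} if $|\gamma(t)|\to1$ as $t\to\tau$. A closed submanifold of $\B$ is \emph{complete}, for the metric induced by the Euclidean one, exactly when it contains no divergent path of finite length.

We use the theorems of Rouch\'e and Hurwitz in the following standard forms. Here $\Omega\subset\CC^n$ is a domain, and holomorphic maps $\Omega\to\CC^n$ carry the topology of uniform convergence on compact sets.
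\begin{itemize}
\item[(R)] If $\Phi$ is injective and $Q\subset\Phi(\Omega)$ is compact, then $Q\subset F(\Omega)$ for all $F$ close enough to $\Phi$.
\item[(H)] If injective maps $\Phi_j$ converge to $\Phi$ and $\det\Phi'\not\equiv0$, then $\Phi$ is injective and $\Phi_j^{-1}\to\Phi^{-1}$, with derivatives, uniformly on compact subsets of $\Phi(\Omega)$.
\end{itemize}

\begin{definition}
An \emph{arc system} is a smooth map $\gamma\colon J\to\CC^n$, where $J$ is a finite, possibly empty, disjoint union of compact intervals. It is \emph{simple for} a hyperplane $H$ if $\gamma^{-1}(H)$ is either empty or a single point at which $\gamma'$ is transverse to $H$.
\end{definition}

This property persists under small changes of $H$ and $C^1$-small changes of $\gamma$.

Labyrinths for the ball originate in \cite{Globevnik}. The following ones are those of \cite[Section 2]{AGL}; we only shorten their construction by a standard colouring argument.

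\begin{lemma}\label{lem:labyrinth}
Given $0<\rho<1$ and $M>0$, there are hyperplanes $H_1,\ldots,H_N$ and compact sets $T_k\subset H_k\cap\B$ such that each $H_k$ misses $\rho\cB\cup T_1\cup\cdots\cup T_{k-1}$, and $T_1\cup\cdots\cup T_N$ meets every divergent path of length at most $M$ starting in $\rho\cB$.
\end{lemma}

\begin{proof}
Put $m=13^{2n}$. For $s>0$ let $\nu$ be the least integer greater than $M/(\rho s)$, and let $R_l=\rho(1+5s^2)^l$. Since $\nu s^2\to0$ as $s\to0$, we can fix $s<1/(5m)$ with $R_{\nu m+1}<1$.

Let $X$ be a maximal subset of the unit sphere with mutual distances at least $s$. By comparing volumes, each point of $X$ has fewer than $m$ others within distance $6s$. Colouring the points one at a time, we thus split $X$ into classes $X_1,\ldots,X_m$, in each of which mutual distances exceed $6s$. Set $X_{l+m}=X_l$ and
\[
	\Delta_u=\{z: z\cdot u=1,\ |z-u|\le 3s\},\qquad u\in X.
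\]
The sets $T_k$ are the $R_l\Delta_u$ with $1\le l\le\nu m$ and $u\in X_l$, listed by increasing $l$, and the corresponding hyperplanes are $\{z\cdot u=R_l\}$.

On $\Delta_u$ we have $|z|^2=1+|z-u|^2\le1+9s^2<(1+5s^2)^2$. Hence $R_l\Delta_u$ lies in $R_{l+1}\B$ and misses the hyperplanes with larger $l$. It also misses the other hyperplanes with the same $l$: if $z\in\Delta_u$, $v\in X$, and $z\cdot v=1$, then $|z-v|=|z-u|$, so $|u-v|\le6s$.

Now take a path as in the statement, and cut it where it first reaches the spheres of radii $R_1,R_{m+1},\ldots,R_{\nu m+1}$. One of the $\nu$ arcs between consecutive cuts is shorter than $\rho s$. Say that it runs from a point $z_0$ of norm $R_i$ to a point of norm $R_{i+m}$. Choose $u\in X$ with $|z_0-R_iu|<R_is$, and then $l\in\{i,\ldots,i+m-1\}$ with $u\in X_l$. After division by $R_l$, the arc stays within distance
\[
	2s+1-R_i/R_l\le 2s+5ms^2\le 3s
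\]
of $u$. At its initial point $z\cdot u\le1$. At its final point $|z|\ge1+5s^2$, so $2z\cdot u=|z|^2+1-|z-u|^2>2$. It therefore meets $\Delta_u$.
\end{proof}

We also need an entire function that is at least $1$ on the real axis and small far from it. The next one is the even part of a classical example; see Newman \cite{Newman}.

\begin{lemma}\label{lem:E}
The entire function $E(\zeta)=\int_0^\infty\cosh(\zeta t)\,t^{-t}\,dt$ satisfies $E\ge1$ on $\RR$, and $|E(\zeta)|\le(|\Im\zeta|-\frac\pi2)^{-1}$ when $|\Im\zeta|>\frac\pi2$.
\end{lemma}

\begin{proof}
On $\RR$ we have $E\ge\int_0^1t^{-t}\,dt\ge1$. By symmetry, it remains to bound the modulus of $\int_0^\infty\exp(\zeta t-t\log t)\,dt$ by $1/c$ when $c=\Im\zeta-\frac\pi2>0$. At $t=\tau\exp(i\theta)$, $0\le\theta\le\frac\pi2$, the exponent has real part
\[
	-\tau\big[(\log\tau-\Re\zeta)\cos\theta+(\Im\zeta-\theta)\sin\theta\big].
\]
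This is at most $-c\tau$ for large $\tau$, so we may rotate the path of integration to the ray $\theta=\frac\pi2$. There it equals $-c\tau$, and the bound follows.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\noindent
Let $\Phi\in\Aut(\CC^n)$ and $p\in\CC^n$. The path $t\mapsto\Phi^{-1}(p+te)$, $t\ge0$, lies in a fibre of $\pi\circ\Phi$ and tends to infinity. Denote by $\ell(\Phi,p)<\infty$ the infimum of the lengths of its initial arcs that end outside $\cB$. The following claim is the inductive step.

\begin{claim}\label{cl:step}
Let $\Phi\in\Aut(\CC^n)$, let $P\subset\Phi(\B)$ be a finite set on which $\Im z_n$ is injective, and let $U\supset\pi(P)$ be an open subset of $\CC^q$ with bounded complement. Given $0<r<1$, $M>0$, and $\epsilon>0$, there are $\Psi\in\Aut(\CC^n)$ and compact sets $L\subset\B$ and $Q\subset\CC^n$ such that
\begin{itemize}
\item[\rm (a)] $|\Psi-\Phi|<\epsilon$ on $r\cB$;
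\item[\rm (b)] $\ell(\Psi,p)<\ell(\Phi,p)+\epsilon$ for all $p\in P$;
\item[\rm (c)] $\pi(\Psi(L))\subset U$, and $L$ meets every divergent path of length at most $M$ starting in $r\cB$;
\item[\rm (d)] $Q\subset\Psi(\B)$ and $\pi(Q)=M\cB_q$.
\end{itemize}
\end{claim}

We first deduce the theorem from this claim.

Choose, point by point, a countable set $D\subset\pi^{-1}(A)$ on which $\Im z_n$ is injective and which meets each $\pi^{-1}(a)$, $a\in A$, in a dense subset. Write $D$ as an increasing union of finite sets $D_j$, $j\ge1$, and put $A_j=\pi(D_j)$. Choose positive numbers $\delta_j$ decreasing to $0$ such that distinct points of $A_{j+1}$ are at least $2\delta_j$ apart, and set
\[
	U_j=(A_j+\delta_j\B_q)\cup\{c\in\CC^q:|c|>j\}.
\]
Then
\begin{equation}\label{eq:liminf}
	c\in U_j\ \text{ for all large } j\quad\Longrightarrow\quad c\in A.
\end{equation}
Indeed, for large $j$ there are points $a_j\in A_j$ with $|c-a_j|<\delta_j$. As $|a_j-a_{j+1}|<2\delta_j$, these points all coincide, and so they equal $c$.

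Start with $\Phi_0=\Id$, $L_0=Q_0=U_0=\varnothing$, $r_0=0$, and $\epsilon_0=1$. At stage $j\ge1$, use (R) to choose $\frac12(1+r_{j-1})<r_j<1$ and $0<\epsilon_j<\frac12\epsilon_{j-1}$ so that every holomorphic map $F\colon\B\to\CC^n$ with $|F-\Phi_{j-1}|<2\epsilon_j$ on $r_j\cB$ shares with $\Phi_{j-1}$ the properties
\begin{equation}\label{eq:open}
	\det F'(0)\ne0,\qquad \pi(F(L_{j-1}))\subset U_{j-1},\qquad Q_{j-1}\subset F(\B).
\end{equation}
Then let $\Phi_j$, $L_j$, $Q_j$ be given by Claim \ref{cl:step} for the data
\[
	(\Phi,P,U,r,M,\epsilon)=\big(\Phi_{j-1},\,D_j\cap\Phi_{j-1}(\B),\,U_j,\,r_j,\,j,\,\epsilon_j\big).
\]
By (a), the maps $\Phi_j$ converge on $\B$ to a holomorphic map $\Phi$, which satisfies \eqref{eq:open} for every $j$. By (H) it is injective, so $f=\pi\circ\Phi$ is a submersion. Since $f(\B)\supset\pi(Q_j)=j\cB_q$ for all $j\ge1$, the map $f$ is surjective.

\smallskip
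\noindent\emph{Proof of} (i). Let $V$ be a component of $f^{-1}(a)$, $a\in A$. The set $\Phi(V)$ is open in $\pi^{-1}(a)$, so it contains a point $p\in D$. By (R), $p\in D_j\cap\Phi_{j-1}(\B)$ for all large $j$. Hence $\Lambda=\sup_j\ell(\Phi_j,p)$ is finite, by (b). Let $\tau\in(0,\infty]$ be maximal with $p+[0,\tau)e\subset\Phi(\B)$. Then
\[
	\gamma(t)=\Phi^{-1}(p+te),\qquad 0\le t<\tau,
\]
is a divergent path in $V$. Fix $t<\tau$. For large $j$ the arc $\Phi_j^{-1}(p+[0,t]e)$ lies in $\B$ by (R), so its length is at most $\ell(\Phi_j,p)\le\Lambda$. By (H), the same bound holds for $\gamma|_{[0,t]}$. Thus $\gamma$ has finite length and $V$ is incomplete.

\smallskip
\noindent\emph{Proof of} (ii). Suppose that $f^{-1}(c)$ contains a divergent path of finite length. By (c), this path meets $L_j$ for all large $j$. Hence $c\in f(L_j)\subset U_j$ for all large $j$, and \eqref{eq:liminf} gives $c\in A$.

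\smallskip
It remains to prove Claim \ref{cl:step}. We derive it from the following statement about a single hyperplane, which is proved last.

\begin{claim}\label{cl:squeeze}
Let $H$ be a hyperplane, $O\subset\CC^n$ an open set meeting $H$, and $\gamma$ an arc system in $O$ which is simple for $H$. Given compact sets $T\subset H$ and $K\subset\CC^n\setminus H$ and a number $\epsilon>0$, there is $\Theta\in\Aut(\CC^n)$ with
\[
	\Theta(T)\subset O,\qquad |\Theta-\Id|<\epsilon\ \text{ on }K,\qquad \|\Theta^{-1}\circ\gamma-\gamma\|_{C^1}<\epsilon.
\]
\end{claim}

General results on automorphisms with smooth control along arcs are known; see \cite{FL} and \cite[Proposition 1.2]{BF}. We do not need them, since in our situation $\Theta$ can be written down as a product of two overshears (for maps of this kind see \cite{RR}).

\begin{proof}[Proof of Claim \ref{cl:step}]
\emph{Step 1: choosing the arcs.} For each $p\in P$ fix an initial arc of $t\mapsto\Phi^{-1}(p+te)$ that ends outside $\cB$ and is shorter than $\ell(\Phi,p)+\epsilon$. The real analytic functions $t\mapsto|\Phi^{-1}(p+te)|^2$ have countably many critical values. Choose $R>1$ such that $R^2$ is not one of them, and so close to $1$ that the fixed arcs end outside $R\cB$ and the map $\Psi_0(z)=\Phi(Rz)$ satisfies (a).

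The path $\alpha_p(t)=\Psi_0^{-1}(p+te)=\Phi^{-1}(p+te)/R$ starts in $\B$. Let $u_p=\alpha_p(t_p)$ be its first point on the unit sphere. Then $\alpha_p'(t_p)\cdot u_p>0$ by the choice of $R$. The points $u_p$ are distinct, because the rays $p+[0,\infty)e$ are disjoint. For $0<\delta<1-r$, let $\sigma$ be the arc system formed by the segments $p+te$, $0\le t\le t_p+\delta$, $p\in P$. If $\delta$ is small, then $\Psi=\Psi_0$ satisfies
\begin{itemize}
\item[(b$'$)] for each $p\in P$, the corresponding arc of $\Psi^{-1}\circ\sigma$ ends outside $\cB$ and is shorter than $\ell(\Phi,p)+\epsilon$.
\end{itemize}
This condition implies (b), and it persists under $C^1$-small changes of $\Psi^{-1}\circ\sigma$.

Moreover, if $\delta$ is small, then $\Psi_0^{-1}\circ\sigma$ is simple for every hyperplane $H$ that misses $(1-\delta)\cB$. To see this, write $H=\{z\cdot u=b\}$ with $|u|=1$ and $b>1-\delta$, and suppose that $\alpha_p(t)\in H$ with $0\le t\le t_p+\delta$. Then $|\alpha_p(t)|>1-\delta$, which forces $t=t_p+o(1)$. Hence $u_p\cdot u\ge1-o(1)$, that is, $u=u_p+o(1)$. Here $o(1)$ tends to $0$ with $\delta$, uniformly in $H$. So for a given $H$ only one $p$ can occur, and all the relevant $t$ lie in a short interval about $t_p$ on which $\alpha_p'\cdot u>0$. This proves the assertion. Fix such a $\delta$.

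\smallskip
\emph{Step 2: moving the labyrinth.} Take $H_k$ and $T_k$ from Lemma \ref{lem:labyrinth} with $\rho=1-\delta>r$, and put $L=T_1\cup\cdots\cup T_N$. We construct automorphisms $\Psi_1,\ldots,\Psi_N$ such that each $\Psi_k$ satisfies (a), (b$'$), and
\begin{equation}\label{eq:k}
	\pi(\Psi_k(T_1\cup\cdots\cup T_k))\subset U,\qquad
	\Psi_k^{-1}\circ\sigma\ \text{ is simple for }H_1,\ldots,H_N.
\end{equation}
All this holds for $k=0$. Given $\Psi_{k-1}$, the open set $O=(\pi\circ\Psi_{k-1})^{-1}(U)$ contains the arc system $\gamma=\Psi_{k-1}^{-1}\circ\sigma$.

The set $O$ also meets $H_k$. Otherwise, let $g$ be a real affine function with zero set $H_k$. The pluriharmonic function $g\circ\Psi_{k-1}^{-1}$ has no zero on $\pi^{-1}(U)$, so it has constant sign on the connected set $\{|z_1|>b\}$ for large $b$. By the maximum principle in the variable $z_1$ it has constant sign on $\CC^n$, which is absurd.

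Apply Claim \ref{cl:squeeze} to $H_k$, $O$, $\gamma$, $T=T_k$, and $K=r\cB\cup T_1\cup\cdots\cup T_{k-1}$, and put $\Psi_k=\Psi_{k-1}\circ\Theta$. Then $\pi(\Psi_k(T_k))\subset U$. The other conditions are inherited from $\Psi_{k-1}$, because $\Psi_k$ can be taken arbitrarily close to $\Psi_{k-1}$ on $K$, with $\Psi_k^{-1}\circ\sigma=\Theta^{-1}\circ\gamma$ arbitrarily $C^1$-close to $\gamma$. The last map $\Psi_N$ satisfies (a), (b$'$), and (c).

\smallskip
\emph{Step 3: enlarging the image.} The open set $O=\Psi_N(\B)$ contains the compact set $K_0=\Psi_N(r\cB\cup L)$. Hence $\Im z_n$ takes on $O$ a value $b$ that it does not take on $K_0\cup P$. The hyperplane $H=\{\Im z_n=b\}$ meets $O$, misses $K_0$ and the segments of $\sigma$, and contains
\[
	Q=M\cB_q\times\{(0,\ldots,0,ib)\}.
\]
Let $K$ be a compact neighbourhood of $K_0$ and of these segments that misses $H$. Claim \ref{cl:squeeze}, with the empty arc system, gives automorphisms $\Theta$ with $\Theta(Q)\subset O$ that are arbitrarily close to $\Id$ on $K$. Then $\Theta^{-1}$ is close to $\Id$ on $K_0$ by (H), and $\Theta\circ\sigma$ is $C^1$-close to $\sigma$ by the Cauchy estimates. So $\Psi=\Theta^{-1}\circ\Psi_N$ retains (a), (b$'$), and (c), and it satisfies (d).
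\end{proof}

\begin{proof}[Proof of Claim \ref{cl:squeeze}]
The statement is invariant under complex affine changes of coordinates. Choose coordinates $(x,y)\in\CC\times\CC^{n-1}$ in which $H=\{\Im x=0\}$ and $0\in O$. If $\gamma$ crosses $H$, we take the crossing point $\gamma(t_0)$ as the origin. Write $\gamma=(\xi,\eta)$.

\smallskip
\emph{A special case.} Suppose that for some $v\in\CC^{n-1}$,
\begin{equation}\label{eq:special}
	(x,xv)\in O\quad\text{whenever } (x,y)\in T.
\end{equation}
We prove the claim under this assumption, with an automorphism that fixes $0$. Let $w=\eta'(t_0)/\xi'(t_0)$ if $\gamma$ crosses $H$, and $w=v$ otherwise. Put
\[
	\phi(x)=xv+\frac{\sin\mu x}{\mu}\,(w-v),
\]
so that $\phi(0)=0$ and $\phi'(0)=w$. As $x$ is real on $T$, we can fix $\mu>0$ so large that the compact set $\{(x,\phi(x)):(x,y)\in T\}$ lies in $O$. With $E$ as in Lemma \ref{lem:E}, consider for $m>0$ the overshears
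\[
	\Theta_m(x,y)=\Big(x,\ \phi(x)+\exp\big(-\kappa E(mx)\big)\,\big(y-\phi(x)\big)\Big).
\]
They are automorphisms of $\CC^n$ fixing $0$. Since $E\ge1$ on $\RR$, we can fix $\kappa>0$ so large that $\Theta_m(T)\subset O$ for all $m$. Since $|\Im x|$ is bounded away from $0$ on $K$, we have $\Theta_m\to\Id$ uniformly on $K$ as $m\to\infty$. Finally,
\[
	\Theta_m^{-1}\circ\gamma-\gamma=\big(0,\,h(m\xi)\,\beta\big),
	\qquad\text{where } h=\exp(\kappa E)-1,\quad \beta=\eta-\phi\circ\xi.
\]
There is a constant $C$ such that, along $\gamma$,
\[
	|\xi|\le C|\Im\xi|,\qquad|\beta|\le C|\xi|^2,\qquad|\beta'|\le C|\xi|.
\]
Near $t_0$ this holds because $\xi$, $\beta$, and $\beta'$ vanish at $t_0$ and $\Im\xi'(t_0)\ne0$; elsewhere it holds by compactness. By Lemma \ref{lem:E} and the Cauchy estimates, $h(\zeta)=O(|\Im\zeta|^{-1})$ and $h'(\zeta)=O(|\Im\zeta|^{-2})$ as $|\Im\zeta|\to\infty$. So $|\zeta h(\zeta)|$ and $|\zeta^2h'(\zeta)|$ are bounded by some $C'$ on the double sector $\{|\zeta|\le C|\Im\zeta|\}$, which contains all values of $m\xi$. Therefore
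\[
	|h(m\xi)\beta|\le\frac{CC'|\xi|}{m},\qquad
	\big|\big(h(m\xi)\beta\big)'\big|\le\frac{CC'(|\xi'|+1)}{m},
\]
and $\Theta_m$ has the required properties for large $m$.

\smallskip
\emph{The general case.} We achieve \eqref{eq:special} by applying the special case to a slightly tilted hyperplane. Put $x'=x-\lambda y_1$, with $\lambda>0$ so small that $H'=\{\Im x'=0\}$ misses $K$, and $\gamma$ is simple for $H'$ and meets it at most at the origin. Let $v=(1/\lambda,0,\ldots,0)$. The compact set
\[
	T'=\{(x,xv):(x,y)\in T\}
\]
lies in $\{x'=0\}\subset H'$. Hence, in the coordinates $(x',y)$, condition \eqref{eq:special} for $T'$ says only that $0\in O$. The special case gives an automorphism $F$ fixing $0$ such that $F(T')\subset O$, while $F$ is as close to $\Id$ on $K$, and $F^{-1}\circ\gamma$ as $C^1$-close to $\gamma$, as we wish. In particular, we may assume that $F^{-1}\circ\gamma$ is simple for $H$ and meets it at most at the origin.

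Since $T'\subset F^{-1}(O)$, condition \eqref{eq:special} now holds in the coordinates $(x,y)$ for $T$ and the open set $F^{-1}(O)$. A second application of the special case gives an automorphism $G$ with $G(T)\subset F^{-1}(O)$, arbitrarily close to $\Id$ on $K$, and with $G^{-1}\circ F^{-1}\circ\gamma$ arbitrarily $C^1$-close to $F^{-1}\circ\gamma$. Take $\Theta=F\circ G$.
\end{proof}

This finishes the proof of Theorem \ref{th:main}.

\end{document}
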